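# A short proof of the $(\log n)^{3/2}$ bivariate Hungarian theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelle proved that the bivariate uniform empirical process and the sequential empirical process admit Gaussian approximations with error of order $(\log n)^{3/2}$, with local bounds and exponential tails. We give a short self-contained proof of both theorems, with a sharper tail bound. We expand the counts in a Haar system adapted to the sample, and the Gaussian process in the ordinary Haar system. The bivariate error then becomes a single martingale.

## 1. Results

Let $(X_i,Y_i)$, $i\ge1$, be independent and uniform on $[0,1]^2$. Assume that the probability space carries a further independent uniform variable. Put
$$nH_n(t,s)=\#\{i\le n:X_i\le t,\ Y_i\le s\},\qquad F_n(t)=H_n(t,1),\qquad \log x=\ln(x\vee e).$$
A *bivariate Brownian bridge* is a continuous centred Gaussian process on $[0,1]^2$ with covariance $(t\wedge t')(s\wedge s')-tt'ss'$. A *Kiefer process* is a continuous centred Gaussian process on $[0,1]\times\mathbb N$ with covariance $(t\wedge t'-tt')(j\wedge j')$. The letters $c>0$ and $C\ge1$ denote absolute constants that may change from line to line.

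**Theorem 1.** For every $n$ there is a bivariate Brownian bridge $D$ such that $\mathcal E(t,s)=nH_n(t,s)-nts-\sqrt n\,D(t,s)$ satisfies, for all $a,b\in[0,1]$ and $x>0$,
$$\mathbb P\Big(\sup_{t\le a,\,s\le b}|\mathcal E(t,s)|\ge \big(x+C\log(nab)\big)\sqrt{\log(nab)}\Big)\le e^{-cx},\tag{1}$$
$$\mathbb P\Big(\sup_{t\le a}|\mathcal E(t,1)|\ge x+C\log(na)\Big)\le e^{-cx},\qquad
\mathbb P\Big(\sup_{s\le b}|\mathcal E(1,s)|\ge x+C\log(nb)\Big)\le e^{-cx}.\tag{2}$$

**Theorem 2.** There is a Kiefer process $K$ such that, for all integers $M\ge1$, all $a\in[0,1]$ and all $x>0$,
$$\mathbb P\Big(\max_{j\le M}\sup_{t\le a}|jF_j(t)-jt-K(t,j)|\ge\big(x+C\log(Ma)\big)\sqrt{\log(Ma)}\Big)\le e^{-cx}.$$

### Previous results

Komlós, Major and Tusnády [8] obtained the rate $\log n$ in one dimension and $(\log n)^2$ for the Kiefer process. Tusnády [11] gave the rate $(\log n)^2$ for the bivariate process. Mason and van Zwet [10] localized the one-dimensional bound, and Bretagnolle and Massart [1] gave explicit constants for its global form.

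Write $\ell$ for $\log(nab)$ or $\log(Ma)$. Castelle and Laurent-Bonvalot [4] (see also [2]) proved the local bivariate bounds with threshold $(x+C\ell)\ell$. Castelle [3, Theorems 1.3 and 1.4] then obtained the threshold $(x+C\ell)^{3/2}$. To my knowledge, hers is the only previous proof of the exponent $3/2$. The simplified proofs of Chatterjee [5] and Krishnapur [9] concern one-parameter processes.

### What is new

Our threshold $(x+C\ell)\sqrt\ell$ is at most each of the two earlier ones. Theorems 1 and 2 therefore contain Theorems 1.1–1.4 of [3], including the marginal bounds and the use of one coupling for all $a,b,x$.

The main contribution is the proof. The argument in [3] imports a hypergeometric Tusnády lemma, the bounds (2), several maximal inequalities, and a transfer theorem from [2]. It introduces two exceptional events and splits the bivariate error into five sums. One of these is a drift, which arises because the Haar coefficients of the sample are not conditionally centred.

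We keep the dyadic construction of [8, 11] and Castelle's idea of bounding the compensator of a martingale. In the Haar expansion of the sample, however, we replace the proportion $1/2$ by the observed proportion. This removes the drift, and a one-line recursion controls the change in the coefficients. No exceptional events or case distinctions in $x$ are needed, and the same argument gives both theorems.

We prove the required one-dimensional coupling from scratch. We quote only two standard inequalities.

* **Hoeffding [7].** If $S$ is the sum of $r$ draws, with or without replacement, from a population with equally many values $\frac12$ and $-\frac12$, then $\mathbb Ee^{\theta S}\le e^{\theta^2r/8}$. Hence $\mathbb P(|S|>y)\le2e^{-2y^2/r}$.
* **Fernique [6].** If $B$ is a Brownian sheet, then $\sup_{[0,1]^2}|B|$ has finite exponential moments of all orders.

## 2. Three lemmas

Put $c_0=1/60$. Say that $\delta$ *has proxy $v$ given $\mathcal F$* if $v\ge0$ is $\mathcal F$-measurable and
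$$\mathbb E[e^{\theta\delta}\mid\mathcal F]\le e^{\theta^2v}\qquad\text{for }|\theta|\le c_0 .$$
In that case $\gamma\delta$ has proxy $\gamma^2v$ for any constant $|\gamma|\le1$.

**Lemma 3.** Let $(\mathcal F_i)$ be a finite filtration. Suppose that $\delta_i$ is $\mathcal F_{i+1}$-measurable and has proxy $v_i$ given $\mathcal F_i$. With $V=\sum v_i$,
$$\mathbb Ee^{\theta|\sum\delta_i|}\le2\,\mathbb Ee^{4\theta^2V}\qquad(0\le\theta\le c_0/2).$$

*Proof.* Successive conditioning gives $\mathbb E\exp(\pm2\theta\sum\delta_i-4\theta^2V)\le1$. By Cauchy–Schwarz, $\mathbb Ee^{\pm\theta\sum\delta_i}\le(\mathbb Ee^{4\theta^2V})^{1/2}$. ∎

The next lemma replaces Tusnády's inequality. It covers two laws for an integer variable $Q$:

* *Binomial:* $Q\sim\mathrm{Bin}(r,\frac12)$. Put $\sigma^2=r/4$.
* *Hypergeometric:* in a set of size $r$, $Q$ is the size of the intersection of a fixed subset of size $pr$ with a uniformly random subset of size $qr$. Put $\sigma^2=rp(1-p)q(1-q)$.

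Write $\bar Q=Q-\mathbb EQ$. Let $U$ be independent of $Q$ and uniform on $(-\frac12,\frac12)$, and let $F$ be the distribution function of $Z=\bar Q+U$. The *normal score* of $(Q,U)$ is the $N(0,1)$ variable $\xi=\Phi^{-1}(F(Z))$, where $\Phi$ is the standard normal distribution function.

**Lemma 4.** For $|\alpha|\le1$ and $\beta\in\mathbb R$, the variable $\alpha\bar Q-\beta\xi$ has proxy $C\big(\alpha^2+(\alpha\sigma-\beta)^2\big)$.

The smoothing by $U$ and inequality (4) below come from Chatterjee [5], who obtains his coupling from a fixed-point theorem. For the normal score, one integration by parts suffices. Discrete Stein identities like the one below are also used in [9].

*Proof.* The case $r=0$ is trivial. Let $\mu=\mathbb EQ$ and $\pi_j=\mathbb P(Q=j)$. In the two cases put, respectively,
$$\lambda(j)=(r-j)/2,\qquad\lambda(j)=(pr-j)(qr-j)/r .$$
Then $\lambda(\mu)=\sigma^2$, and $-1\le\lambda'\le0$ on the convex hull of the support. The formula for $\pi_{j-1}/\pi_j$ gives $(j-\mu)\pi_j=\lambda(j-1)\pi_{j-1}-\lambda(j)\pi_j$. Since $\lambda$ vanishes at the top of the support, $\sum_{i>j}(i-\mu)\pi_i=\lambda(j)\pi_j$.

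Let $\rho$ be the density of $Z$. Define $\tau=\rho(Z)^{-1}\int_Z^\infty y\rho(y)\,dy$, which is nonnegative because $Z$ is centred. The preceding identity gives
$$\tau=\lambda(Q)+(\tfrac12-U)\bar Q+\tfrac18-\tfrac12U^2,\qquad\text{so}\qquad|\tau-\sigma^2|\le|\bar Q|+\tfrac18\le|Z|+1.\tag{3}$$

Regard $Z$, $\xi$, $\tau$ and $\Delta=Z-\sigma\xi$ as functions of the uniform variable $w=F(Z)$. Then $Z',\xi'>0$, $\int_w^1Z=\tau/Z'$ and $\int_w^1\xi=1/\xi'$. For even $k\ge2$, integration by parts and the arithmetic–geometric mean inequality give
$$\mathbb E\Delta^k=(k-1)\int_0^1\Big(\frac{\tau}{Z'}-\frac{\sigma}{\xi'}\Big)(Z'-\sigma\xi')\,\Delta^{k-2}\,dw\le(k-1)\,\mathbb E\big[(\sqrt\tau-\sigma)^2\Delta^{k-2}\big].\tag{4}$$
The boundary terms vanish because $\int_0^1\Delta=0$ and $\Delta$ grows at most logarithmically at $0$ and $1$.

Put $y=|\sqrt\tau-\sigma|$. By (3), $y(\sqrt\tau+\sigma)\le\sigma|\xi|+|\Delta|+1$. Since $\sqrt\tau+\sigma\ge\max(y,\sigma)$, we get $y^2\le y|\xi|+|\Delta|+1$, and hence $y^2\le\xi^2+2|\Delta|+2$. Hölder's inequality in (4), together with $\|\xi\|_k^2\le k$, yields
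$$\|\Delta\|_k^2\le k\,(k+2\|\Delta\|_k+2),\qquad\text{so}\qquad\|\Delta\|_k\le3k .$$

Thus the centred variable $T=\bar Q-\sigma\xi=\Delta-U$ satisfies $\|T\|_k\le5k$ for every integer $k\ge2$. For $|\theta|\le2c_0$ it follows that $\mathbb Ee^{\theta T}\le1+\sum_{k\ge2}(5e|\theta|)^k\le e^{C\theta^2}$. Finally, write $\alpha\bar Q-\beta\xi=\alpha T+(\alpha\sigma-\beta)\xi$ and apply Cauchy–Schwarz. ∎

**Lemma 5.** Let $N_0$ be a fixed nonnegative integer and, given the past, let $N_k\sim\mathrm{Bin}(N_{k-1},\frac12)$. Put $z_k=\sqrt{N_k}-\sqrt{2^{-k}N_0}$. For finitely many weights $w_k\in[0,1]$,
$$\mathbb E\exp\Big(\frac1{32}\sum w_kz_k^2\Big)\le3^{\sum w_k}.$$

*Proof.* Let $\eta_k=\sqrt{N_k}-\sqrt{N_{k-1}/2}$. It vanishes if $N_{k-1}=0$, and otherwise $|\eta_k|\le|N_k-N_{k-1}/2|/\sqrt{N_{k-1}/2}$. Given the past, Hoeffding's inequality gives $\mathbb P(|\eta_k|>y)\le2e^{-y^2}$, so $\mathbb Ee^{\eta_k^2/2}\le3$. By Jensen's inequality, $\mathbb E[e^{w\eta_k^2/2}\mid\text{past}]\le3^w$ for $w\in[0,1]$.

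Now $z_k=\sum_{1\le j\le k}2^{-(k-j)/2}\eta_j$ and $\sum_{i\ge0}2^{-i/2}<4$. By Cauchy–Schwarz,
$$\sum w_kz_k^2\le16\sum w'_j\eta_j^2,\qquad\text{where}\quad w'_j=\tfrac14\sum_{k\ge j}2^{-(k-j)/2}w_k .$$
Since $w_j'\le1$ and $\sum w'_j\le\sum w_k$, successive conditioning finishes the proof. ∎

## 3. The construction

Let $N(R)$ be the number of points $(X_i,Y_i)$, $i\le n$, in $R$. A *dyadic interval* is a set $I=(i2^{-k},(i+1)2^{-k}]\subset(0,1]$. Its left and right halves are $I^-$ and $I^+$, and its Haar function is $\psi_I=|I|^{-1/2}(1_{I^-}-1_{I^+})$. Add an index $*$, with $\psi_*=1$ and $*^-=(0,1]$.

List the indices with $*$ first, followed by the intervals in order of decreasing length, from left to right within each length. Order the pairs $(I,J)\ne(*,*)$ first by $J$ and then by $I$. In this order, reveal
$$Q_{I,J}=N(I^-\times J^-)$$
together with a fresh independent variable $U_{I,J}$, uniform on $(-\frac12,\frac12)$. Let $\mathcal F_{I,J}$ be generated by everything revealed strictly before step $(I,J)$.

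The steps $(I,*)$ reveal the abscissae of the sample by successive binomial splits. Just before step $(*,J)$, the abscissae of the points in the strip $(0,1]\times J$ are known. These points choose between $J^-$ and $J^+$ by independent fair coins. Consequently, given the past, for intervals $I$ and $J$:

* $Q_{I,*}$ is binomial with $r=N(I\times(0,1])$.
* $Q_{*,J}$ is binomial with $r=N((0,1]\times J)$.
* $Q_{I,J}$ is hypergeometric with $r=N(I\times J)$, $pr=N(I^-\times J)$ and $qr=N(I\times J^-)$. Indeed, these three counts are known, and the points of $I\times J^-$ form a uniformly random subset, of size $qr$, of the points of $I\times J$.

Let $\bar Q_{I,J}$ and $\xi_{I,J}$ be the centred count and the normal score for this conditional law. Each $\xi_{I,J}$ is standard normal given $\mathcal F_{I,J}$ and is known at all later steps. So the $\xi_{I,J}$ are independent. By Parseval's identity, the $L^2$-convergent series
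$$D(t,s)=\sum_{(I,J)\ne(*,*)}\xi_{I,J}\int_0^t\psi_I\int_0^s\psi_J$$
has the covariance of a bivariate Brownian bridge. We take its continuous version. For a rectangle $R$, let $G(R)$ be the increment of $\sqrt nD$ over $R$, and put $\mathcal E(R)=N(R)-n|R|-G(R)$.

## 4. The error at a grid point

Let $a,b\le1\le m$ be powers of two with $nab\le m$, and put $L=2+\log_2m$. A *grid point* is a point $(t,s)\in(0,a]\times(0,b]$ such that $t$ is a multiple of $2^{-d}=a/m$ and $s$ is a multiple of $2^{-d'}=b/m$.

**Proposition 6.** At every grid point,
$$\mathbb Ee^{c|\mathcal E(t,1)|}\le e^{CL},\qquad\mathbb Ee^{c|\mathcal E(1,s)|}\le e^{CL},\tag{5}$$
$$\mathbb E\exp\big(c\,|\mathcal E(t,s)-s\mathcal E(t,1)|/\sqrt L\big)\le e^{CL}.\tag{6}$$

### A Haar expansion with arbitrary proportions

Let $I_k$ be the dyadic interval of length $2^{-k}$ containing $t$. Put $\varepsilon_k=0$ if $I_{k+1}=I_k^-$, and $\varepsilon_k=1$ otherwise. Given any $p_0,\dots,p_{d-1}\in[0,1]$, define by downward recursion
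$$\hat u_d=1,\qquad\hat\gamma_k=\hat u_{k+1}-\varepsilon_k,\qquad\hat u_k=\varepsilon_k+p_k\hat\gamma_k .$$
Then $\hat u_k\in[0,1]$ and $|\hat\gamma_k|\le1$. For any additive function $f$ of intervals, and any $0\le h\le d$ with $t\le2^{-h}$,
$$f((0,t])=\hat u_hf(I_h)+\sum_{k=h}^{d-1}\hat\gamma_k\big[f(I_{k+1})-p_kf(I_k)\big].\tag{7}$$
Indeed, the $k$th summand equals $\hat u_{k+1}f(I_{k+1})-\hat u_kf(I_k)+\varepsilon_kf(I_k\setminus I_{k+1})$. Moreover, $(0,t]$ is the disjoint union of $I_d$ and those $I_k\setminus I_{k+1}$, $h\le k<d$, for which $\varepsilon_k=1$.

When every $p_k$ is $\frac12$, we write $u_k,\gamma_k$ without hats. Then $u_k=|I_k\cap(0,t]|/|I_k|$ and $|\gamma_k|\le\min(1,2^{k+1}a)$. In particular $\sum_{k<d}|\gamma_k|\le L$. Subtracting the two recursions gives
$$\hat u_k-u_k=\tfrac12(\hat u_{k+1}-u_{k+1})+(p_k-\tfrac12)\hat\gamma_k.\tag{8}$$

Let $J_l$ and $\gamma'_l$ be the analogues of $I_k$ and $\gamma_k$ for $s$. The weights $w_l=|\gamma_l'|$ satisfy
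$$w_l\le\min(1,2^{l+1}b),\qquad\sum_{l<d'}w_l\le L.\tag{9}$$
Finally, put
$$N_{k,l}=N(I_k\times J_l),\qquad z_{k,l}=\sqrt{N_{k,l}}-\sqrt{n2^{-k-l}}.$$

### Proof of (5)

Since $\mathcal E(1,1)=0$, identity (7) with $h=0$ and proportions $\frac12$ gives
$$\mathcal E(t,1)=\sum_{k<d}\pm\gamma_k\Big(\bar Q_{I_k,*}-\tfrac12\sqrt{n2^{-k}}\,\xi_{I_k,*}\Big).$$
Here and below, all signs are deterministic. By Lemma 4 with $\sigma=\frac12\sqrt{N_{k,0}}$, the $k$th term has proxy $C\gamma_k^2(1+z_{k,0}^2)$ given $\mathcal F_{I_k,*}$. Lemma 3, followed by Lemma 5 with weights $\gamma_k^2$, gives the first bound. The second follows in the same way from the steps $(*,J_l)$. ∎

### Proof of (6)

**Step 1: the martingale.** For an interval $A$, put
$$S_l(A)=N(A\times J_{l+1})-\tfrac12N(A\times J_l),\qquad W_l(A)=G(A\times J_{l+1})-\tfrac12G(A\times J_l).$$
Identity (7) in the second coordinate, with proportions $\frac12$, gives
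$$\mathcal E(t,s)-s\mathcal E(t,1)=\sum_{l<d'}\gamma'_l\,(S_l-W_l)((0,t]).\tag{10}$$

Fix $l$, and write
$$\nu_k=n2^{-k-l},\qquad p_k=N_{k+1,l}/N_{k,l},\qquad q_k=N_{k,l+1}/N_{k,l},$$
with the convention $0/0=\frac12$. All the $p_k$, and hence all the $\hat u_k$ and $\hat\gamma_k$, are $\mathcal F_{*,J_l}$-measurable.

In a $2\times2$ table with fixed margins, the four centred entries agree up to sign. Therefore
$$\begin{aligned}S_l(I_{k+1})-p_kS_l(I_k)&=N_{k+1,l+1}-p_kq_kN_{k,l}=\pm\bar Q_{I_k,J_l},\\
W_l(I_{k+1})-\tfrac12W_l(I_k)&=\pm\tfrac14\sqrt{\nu_k}\,\xi_{I_k,J_l}.\end{aligned}\tag{11}$$
The second line follows from the definition of $D$. In both lines the sign is $+$ exactly when $I_{k+1}$ and $J_{l+1}$ are both left halves or both right halves.

Define $h$ by $2^{-h}=\min(1,am)$, so that $t\le2^{-h}$ and $1\le d-h+1\le2L$. Apply (7) to $S_l$ with the observed proportions $p_k$, and to $W_l$ with proportions $\frac12$:
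$$(S_l-W_l)((0,t])=\big[\hat u_hS_l(I_h)-u_hW_l(I_h)\big]+\sum_{k=h}^{d-1}\pm\Big[\hat\gamma_k\bar Q_{I_k,J_l}-\tfrac14\gamma_k\sqrt{\nu_k}\,\xi_{I_k,J_l}\Big].\tag{12}$$

Attach $\mathcal F_{*,J_l}$ to the first bracket and $\mathcal F_{I_k,J_l}$ to the bracket indexed by $k$. Taken in this order, for $l=0,1,\dots,d'-1$ in turn, these $\sigma$-fields increase, and each bracket is measurable with respect to the next one. For the first bracket, this holds because $W_l(I_h)$ is a linear combination of $\xi_{*,J_l}$ and the $\xi_{I_k,J_l}$ with $k<h$. So (10) has the form required by Lemma 3, and it remains to find the proxies.

**Step 2: the coefficients nearly match.** Put
$$\zeta_k=|z_{k,l}|+|z_{k+1,l}|+|z_{k,l+1}|,\qquad e_k=\sqrt{\nu_k}\,|\hat u_k-u_k| .$$
The identity $\sqrt{\nu_k}\,(\sqrt{p_k}-\sqrt{1/2})=z_{k+1,l}-\sqrt{p_k}\,z_{k,l}$ and its analogue for $q_k$ give
$$\sqrt{\nu_k}\,|p_k-\tfrac12|\le2\zeta_k,\qquad\sqrt{\nu_k}\,|q_k-\tfrac12|\le2\zeta_k.\tag{13}$$
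By (8), $e_k\le e_{k+1}/\sqrt2+2\zeta_k$. Since $e_d=0$, the triangle inequality in $\ell^2$ yields
$$\sum_{k=h}^de_k^2\le C\sum_{k=h}^{d-1}\zeta_k^2.\tag{14}$$

The parameter $\sigma$ of $Q_{I_k,J_l}$ is $\sigma_k=\sqrt{N_{k,l}\,p_k(1-p_k)q_k(1-q_k)}$. Since $0\le\frac12-\sqrt{p(1-p)}\le|p-\frac12|$, the bounds (13) give $|\sigma_k-\frac14\sqrt{\nu_k}|\le3\zeta_k$. Also $\hat\gamma_k-\gamma_k=\hat u_{k+1}-u_{k+1}$. Hence
$$\big|\hat\gamma_k\sigma_k-\tfrac14\gamma_k\sqrt{\nu_k}\big|\le3\zeta_k+e_{k+1},\qquad\big|\hat u_h\sqrt{N_{h,l}}-u_h\sqrt{\nu_h}\big|\le|z_{h,l}|+e_h.\tag{15}$$

**Step 3: the proxies.** By Lemma 4 and (15), the bracket indexed by $k$ in (12) has proxy $C(1+\zeta_k^2+e_{k+1}^2)$.

If $h=0$, the first bracket equals $\pm[\hat u_0\bar Q_{*,J_l}-\frac12u_0\sqrt{\nu_0}\,\xi_{*,J_l}]$. For the same reason, it has proxy $C(1+z_{0,l}^2+e_0^2)$.

If $h>0$, the first bracket needs no coupling. Given $\mathcal F_{*,J_l}$, the variable $S_l(I_h)$ is a sum of $N_{h,l}$ independent fair values $\pm\frac12$, and $W_l(I_h)$ is centred normal with variance at most $\nu_h/4$. By Hoeffding's inequality, Cauchy–Schwarz and (15), the bracket has proxy
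$$\hat u_h^2N_{h,l}+u_h^2\nu_h\le C\big(z_{h,l}^2+e_h^2+u_h^2\nu_h\big).$$
In this case $u_h\le1/m$ and $\nu_h=nam2^{-l}$. Thus (9) gives $w_lu_h^2\nu_h\le2nab/m\le2$.

**Step 4: summation.** Multiply these proxies by $w_l^2$, sum them, and use (14) and $w_l\le1$. The total proxy $V$ of (10) satisfies
$$V\le C\sum_{l<d'}w_l\,(L+T_l+T_{l+1}),\qquad T_l=\sum_{k=h}^dz_{k,l}^2 .$$
Apply Lemma 5 to the counts along the chain
$$I_0\times J_0\supset\dots\supset I_0\times J_l\supset I_1\times J_l\supset\dots\supset I_d\times J_l,$$
with weight $1$ on the last $d-h+1$ rectangles and $0$ elsewhere. This gives $\mathbb Ee^{T_l/32}\le9^L$. Since $\sum w_l\le L$, convexity of the exponential gives
$$\mathbb Ee^{cV/L}\le e^{CL}.$$
Lemma 3, with $\theta$ a small constant multiple of $L^{-1/2}$, now proves (6). ∎

## 5. Proof of Theorem 1

We may assume $ab>0$. Rounding $a$ and $b$ up to powers of two affects only the constants. Let $m$ be the least power of two with $m\ge\max(1,nab)$, so that $L\le C\log(nab)$.

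The grid lines cut $(0,a]\times(0,b]$ into $m$ vertical slabs, and also into $m$ horizontal slabs. Each slab $R$ has $n|R|\le1$. Taking suprema over subrectangles, put
$$\omega(R)=\sup_{R'\subset R}|\mathcal E(R')|\le N(R)+1+\sup_{R'\subset R}|G(R')| .$$
The count $N(R)$ is binomial with mean at most $1$. As a process in $R'$, $G(R')$ has the law of $\sqrt nB(R')-\sqrt n|R'|B(1,1)$ for a Brownian sheet $B$. By translation and scaling, the absolute supremum of each of these two terms is stochastically at most $4\sup_{[0,1]^2}|B|$. The inequalities of Fernique and Hölder therefore give $\mathbb Ee^{\omega(R)}\le C$.

Round $(t,s)$ down to the grid or to the axes, where $\mathcal E$ vanishes. This shows that
$$\sup_{t\le a,\,s\le b}|\mathcal E(t,s)|\le\max_{\rm grid}|\mathcal E(t,s)-s\mathcal E(t,1)|+\max_{\rm grid}|\mathcal E(t,1)|+2\max_R\omega(R).$$
The right side is at most four times the largest of $m^2+3m\le4^L$ variables. Bounding the exponential of a maximum by the sum of the exponentials, Proposition 6 gives
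$$\mathbb E\exp\Big(\frac c{\sqrt L}\sup_{t\le a,\,s\le b}|\mathcal E(t,s)|\Big)\le e^{CL}.$$
Markov's inequality proves (1).

For (2), take $b=1$. Then $\sup_{t\le a}|\mathcal E(t,1)|\le\max_{\rm grid}|\mathcal E(t,1)|+\max_R\omega(R)$. Only (5) is needed, so the factor $\sqrt L$ does not appear. The other marginal is treated in the same way, with $a=1$. ∎

## 6. Proof of Theorem 2

We apply the same construction to the points $(X_i,i)$. Let $I$ range over the dyadic subintervals of $(0,1]$. Let $J$ range over the intervals $(j2^k,(j+1)2^k]$ with $j\ge0$ and $k\ge1$. Put $Q_{I,J}=\#\{i\in J^-:X_i\in I^-\}$. As before, let $\xi_{I,J}$ be the normal score of $(Q_{I,J},U_{I,J})$ for the hypergeometric law determined by the counts in $I\times J$, $I^-\times J$ and $I\times J^-$.

Let $n$ be any power of two. Reveal the unordered set $\{X_1,\dots,X_n\}$, and then the pairs $(Q_{I,J},U_{I,J})$ with $J\subset(0,n]$, in the order of Section 3. When $J$ is reached, the set $\{X_i:i\in J\}$ is known. By exchangeability, $\{X_i:i\in J^-\}$ is a uniformly random half of it. Hence the conditional law of each $Q_{I,J}$ is the stated hypergeometric law.

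The $\xi_{I,J}$ do not depend on $n$, so they are all independent and standard normal. The $\psi_J$ form an orthonormal basis of the functions in $L^2(0,\infty)$ that are constant on each $(i-1,i]$. Therefore
$$K(t,j)=\sum_{I,J}\xi_{I,J}\int_0^t\psi_I\int_0^j\psi_J$$
has a version that is a Kiefer process. Put $\mathcal R(t,j)=jF_j(t)-jt-K(t,j)$.

We may assume that $M$ and $a$ are powers of two. Take a power of two $n\ge M$ and rescale the second coordinate by setting
$$Y_i=i/n,\qquad G((0,t]\times(0,j/n])=K(t,j),\qquad b=M/n,\qquad m=\max(1,Ma).$$
Then $\mathcal E(t,j/n)=\mathcal R(t,j)$, the mesh $b/m$ is a multiple of $1/n$, and (11) holds. Let $\mathcal F_{*,J}$ now denote the information available when $J$ is reached. The proof of (6) applies with three changes.

1. If $h=0$, the first bracket of (12) vanishes, because $S_l(I_0)=W_l(I_0)=0$.
2. If $h>0$, the values summed in $S_l(I_h)$ are drawn without replacement from a balanced population. Hoeffding's inequality covers this case.
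3. The chain in Step 4 starts at $I_0\times J_l$, which contains exactly $n2^{-l}$ points.

Thus, at each grid point $(t,j/n)$,
$$\mathbb E\exp\Big(\frac c{\sqrt L}\,\Big|\mathcal R(t,j)-\frac jn\mathcal R(t,n)\Big|\Big)\le e^{CL}.$$
Neither $L$ nor the set of these pairs $(t,j)$ depends on $n$, and $\|\mathcal R(t,n)\|_2\le\sqrt n$. Letting $n\to\infty$, Fatou's lemma gives $\mathbb E\exp(c|\mathcal R(t,j)|/\sqrt L)\le e^{CL}$.

It remains to fill in the grid. In the original coordinates, each slab $A\times A'$ has $|A|\le1$ and $|A||A'|\le1$, and we use only subrectangles with integer vertical endpoints. The count in a slab is binomial with mean at most $1$. The process $K$ has the law of $B(t,j)-tB(1,j)$. On the slab, the increments of these two terms scale by $\sqrt{|A||A'|}\le1$ and $|A|\sqrt{|A'|}\le1$, respectively. So again $\mathbb Ee^{\omega(A\times A')}\le C$, and the argument of Section 5 gives
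$$\mathbb E\exp\Big(\frac c{\sqrt L}\max_{j\le M}\sup_{t\le a}|\mathcal R(t,j)|\Big)\le e^{CL}.$$
Since $L\le C\log(Ma)$, Markov's inequality completes the proof. ∎
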